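\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On the unitary rank of fibred surfaces of prime gonality}
\author{Claude}
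\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a non-isotrivial fibred surface $f\colon S\to B$ of genus $g$ whose general fibre has gonality an odd prime $d$. We prove that the rank $u_f$ of the flat unitary summand of $f_*\omega_f$ satisfies $u_f\le\frac{d+1}{2d}\,g+o(g)$, and that the constant is the best possible. The bound also holds for every $d\ge5$ when the monodromy of the pencil contains the alternating group, and it is again sharp for odd $d$. In particular, the relative irregularity of these fibrations satisfies Xiao's conjecture up to an error $g/2d+o(g)$. The main tool is an equidistribution theorem for differential modules along the ramification divisor.
\end{abstract}

\section{Motivation and statement of the results}

Let $f\colon S\to B$ be a fibration of genus $g\ge2$ from a smooth complex projective surface to a smooth curve. By Fujita's second decomposition, $f_*\omega_f$ is the direct sum of an ample bundle and a flat unitary bundle. The rank $u_f$ of the latter is at least the relative irregularity $q_f=q(S)-g(B)$. The study of these invariants has been guided by a conjecture of Xiao \cite{XiaoP1}, which was corrected in \cite{BGN} after a counterexample of Pirola \cite{Pir}.

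\begin{conj}[Modified Xiao's conjecture]\label{conj}
If $f$ is not isotrivial, then $q_f\le\left\lceil\frac{g+1}{2}\right\rceil$.
\end{conj}

Denote by $c_f$ the Clifford index of the general fibre. The following results on non-isotrivial fibrations are the closest to ours.
\begin{enumerate}
\item[(1)] (Xiao \cite{Xiao56}) One has $q_f\le\frac{5g+1}{6}$. The same bound holds for $u_f$ \cite[Lemma 3.3.1]{CLZ}.
\item[(2)] (Barja--Gonz\'alez-Alonso--Naranjo \cite{BGN}) One has $q_f\le g-c_f$. Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST} strengthened this to $u_f\le g-c_f$.
\item[(3)] (Cai \cite{Cai}, Lu--Zuo \cite{LZ}) Hyperelliptic fibrations satisfy $u_f\le\frac{g+1}{2}$.
\item[(4)] (Catanese--Dettweiler \cite{CD}, Lu \cite{Lu}) There are trigonal fibrations with $u_f/g$ tending to $2/3$. So the analogue of Conjecture \ref{conj} for $u_f$ fails.
\end{enumerate}

The bound (2) gives Xiao's constant $1/2$ when the Clifford index is maximal. When $c_f$ is fixed and $g$ grows it is weaker than (1). In \cite[Remark 1.4 and Section 4]{GST} the authors ask what happens for non-general Clifford index, and whether $c_f$ and $u_f$ can both be large while $q_f$ is small. We find the exact asymptotic answer to the first question for infinitely many values of $c_f$, and we answer the second one.

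\begin{thm}\label{thm:main}
Let $d\ge3$ and $\varepsilon>0$. Let $f$ be a non-isotrivial fibration whose general fibre is a covering of $\mP^1$ of degree $d$. Suppose that either $d$ is prime, or $d\ge5$ and the monodromy group of the covering contains the alternating group $A_d$. If $g\ge g_0(d,\varepsilon)$, then
\begin{equation}\label{eq:main}
q_f\le u_f\le\left(\frac12+\frac1{2d}+\varepsilon\right)g .
\end{equation}
\end{thm}

Nothing is assumed about the ramification, the scrollar invariants or the base curve. For $d$ odd the constant cannot be lowered.

\begin{thm}\label{thm:ex}
Let $d\ge3$ be odd. For infinitely many $g$ there is a non-isotrivial fibration of genus $g$, whose general fibre is $d$-gonal with monodromy group $S_d$, such that
\[
u_f\ge\left(\frac12+\frac1{2d}\right)g-d\qquad\text{and}\qquad q_f=0 .
\]
\end{thm}

\begin{cor}\label{cor}
Suppose that $c+2$ is an odd prime. Then, over all non-isotrivial fibrations with $c_f=c$,
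\[
\limsup_{g\to\infty}\frac{u_f}{g}=\frac12+\frac1{2c+4}.
\]
\end{cor}

\begin{rmk}
We do not prove Conjecture \ref{conj}. Theorem \ref{thm:ex} shows that, for odd $d$, no argument valid for the whole unitary summand can remove the term $g/2d$ from (\ref{eq:main}). Some hypothesis on the monodromy is needed when $d$ is composite (Example \ref{ex:imprimitive}). Our proof gives no explicit value of $g_0$.
\end{rmk}

We now describe the proof of Theorem \ref{thm:main}. Let $y$ be the function of degree $d$, let $R$ be its ramification divisor on a fibre, and let $t$ be a parameter on $B$. Differentiating the holomorphic forms of the fibres up to $j$ times in $y$ and $t$ produces a space whose dimension grows linearly in $j$. The flat sections force the rate of growth to be at most $2g-u_f$, up to $o(g)$ (Proposition \ref{pro:growth}). If $u_f$ is large, it follows that a positive proportion of the branch points satisfy one differential equation of low degree (Lemma \ref{lem:equation}). This equation splits $R$ into two parts $R_1$ and $R_2$.

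The central result is Theorem \ref{thm:equi}. It says that the growth is shared between $R_1$ and $R_2$ exactly in proportion to their degrees. When both parts have positive density this yields, in the limit,
\[
\frac{u_f}{2g}\le\frac{h^0(R_i)}{\deg R_i}\qquad(i=1,2).
\]
We can thus use the smaller part, to which a Clifford-type inequality applies (Lemma \ref{lem:clifford}).

The extension of flat sections to closed forms is due to Pirola and Torelli \cite{PT}, and one degenerate case is settled by the tubular Castelnuovo--de Franchis theorem of \cite{GST}. The trace argument in Lemma \ref{lem:equation} adapts an idea of Voisin \cite{Voi}. Lemma \ref{lem:clifford} uses the linear Kneser theorem \cite{HLX}, as is done for splitting types in \cite{LV}, and follows the pattern of the discrete Brunn--Minkowski inequalities \cite{GS}.

\medskip
\noindent\textbf{Basic assumptions and notation:} We use two properties of the monodromy group $G\subset S_d$.
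\begin{enumerate}
\item[(G1)] The complement of the trivial summand in the permutation representation is irreducible over $\mathbb Q$.
\item[(G2)] Every transitive normal subgroup of $G$, including $G$ itself, is primitive.
\end{enumerate}
Both hold if $G\supset A_d$ and $d\ge5$. They also hold if $d$ is prime, because $G$ then contains a $d$-cycle.

In Sections \ref{sec:tools} and \ref{sec:proof} we fix a sequence of fibrations as in Theorem \ref{thm:main}, with $d$ fixed and $g\to\infty$, and a non-principal ultrafilter on $\mathbb N$. Every object depends on the index of the sequence, which we omit. Limits and the symbols $o(g)$, $O(g)$ refer to the ultrafilter, and assertions are meant for almost all indices. In particular, a bounded integer may be taken constant. For a vector space $W$ we put $|W|=\lim(\dim W)/g$. It suffices to prove that
\[
\upsilon:=\lim\frac{u_f}{g}\le\frac{d+1}{2d}.
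\]

\section{Some results on families of coverings}\label{sec:tools}

\subsection{Flat sections and polar parts}

The unitary rank does not decrease under base change \cite[Remark 2.3]{GST}, so we assume $f$ semistable. Choose a small disk $\Delta\subset B$ around a general point, with coordinate $t$, and a meromorphic function $y$ on $f^{-1}(\Delta)$ which induces the coverings. We may assume that the ramification points form disjoint sections of constant index, and that $\infty$ is not a branch point.

Let $k$ be the field of Puiseux series in $t$, and let $C$ be the resulting curve over $k$. Put $\mK=k(y)$ and $\mF=k(C)$, and let $\mF_0\subset\mF$ be the kernel of the trace to $\mK$. The derivations $\partial=\partial/\partial y$ and $\delta=\partial/\partial t$ of $\mK$ extend to commuting derivations of $\mF$, which preserve $\mF_0$. Let $R$ be the ramification divisor of $y$ and $F$ its divisor of poles, so that $\deg R=2g-2+2d$. Writing $L(D)$ for Riemann--Roch spaces, we have $\tr L(R)=k$ and $L(R-F)\subset\mF_0$. The holomorphic forms on $C$ are the $a\,dy$ with $a$ in
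\[
\Lambda=L(R-2F).
\]

By the Lifting Lemma of \cite{PT} (see \cite[Lemma 2.4]{GST}), every flat section of the unitary summand over $\Delta$ extends to a closed holomorphic $1$-form on $f^{-1}(\Delta)$. We obtain closed forms
\begin{equation}\label{eq:forms}
\omega_s=a_s\,dy+b_s\,dt\qquad(1\le s\le u_f),
\end{equation}
where the $a_s\in\Lambda$ are linearly independent over $k$, and $b_s\in L(R)$. Subtracting forms pulled back from $\Delta$, we arrange that $\tr b_s=0$.

At a point $p$ of $R$, of ramification index $e_p$, put $y_p=y(p)$ and $v_p=-dy_p/dt$, and choose a parameter $z_p$ with $z_p^{e_p}=y-y_p$. On $k((z_p))$ we have $\delta=\delta_0+v_p\partial$, where $\delta_0$ differentiates the coefficients. Consider the spaces of polar parts
\[
\Pi=\bigoplus_p\ \bigoplus_{0<i<e_p}k\,z_p^{-i},\qquad
\Pi_n=\Pi\oplus\partial\Pi\oplus\dots\oplus\partial^{n-1}\Pi .
\]
We have $\dim\Pi=\deg R$, and $\langle c,c'\rangle=\sum_p\Res_p(cc'\,dy)$ is a perfect pairing on $\Pi$. Let $y$ and $v$ act on the summand of $\Pi$ at $p$ by the scalars $y_p$ and $v_p$.

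Let $M_n$ be the $k[y]$-module of those $w\in\mF_0$ which are regular outside $R\cup F$ and whose polar part along $R$ lies in $\Pi_n$. We say that such a $w$ has \emph{level} at most $n$, and we also use this term at a single point of $R$. For $n\ge1$ the \emph{symbol} $\sigma_n\colon M_n\to\Pi_n/\Pi_{n-1}\cong\Pi$ has kernel $M_{n-1}$, and
\begin{equation}\label{eq:symbol}
\sigma_n(yw)=y\,\sigma_n(w),\qquad
\sigma_{n+1}(\partial w)=\sigma_n(w),\qquad
\sigma_{n+1}(\delta w)=v\,\sigma_n(w).
\end{equation}
These identities hold at each $p$ separately. A local primitive $A_{s,p}$ of $\omega_s$ at $p$ satisfies $\partial A_{s,p}=a_s$ and $\delta A_{s,p}=b_s$. Hence
\begin{equation}\label{eq:ba}
\sigma_1(b_s)=v\,\sigma_1(a_s).
\end{equation}

\subsection{Chains}

For a finite-dimensional $k$-subspace $U$ of a $k[y]$-module, and $n\ge0$, put
\[
U[n]=k[y]_{\le n}\,U,\qquad U[-n]=\{w: k[y]_{\le n}\,w\subset U\}.
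\]
Multiplication by $y$ maps $U[n]/U[n-1]$ onto $U[n+1]/U[n]$ for $n\ge1$. So $\dim U[n]$ is a concave function of $n\ge0$.

Suppose that $U\subset\mF$. Kronecker's normal form for an everywhere injective pencil of linear maps \cite[Chapter XII]{Gan} gives elements $w_i$ and integers $\ell_i\ge1$ such that
\[
U=\bigoplus_i k[y]_{<\ell_i}\,w_i,\qquad U[1]=\bigoplus_i k[y]_{\le\ell_i}\,w_i .
\]
We call the summands the \emph{chains} of $U$. Their number is $\dim U[1]-\dim U$. By induction $U[-n]=\bigoplus k[y]_{<\ell_i-n}\,w_i$. Therefore $\dim U[-n]$ is convex in $n$, and for $0\le n'\le n$
\begin{equation}\label{eq:chains}
\dim U[-n][n']=\dim U[-n]+n'\big(\dim U[-n]-\dim U[-n-1]\big).
\end{equation}

\begin{lem}\label{lem:CS}
Every function on $C$ of degree less than $g/d$ belongs to $\mK$. Moreover, $\Lambda=\Lambda[-n][n]$ for $n\le g/2d^2$.
\end{lem}
\begin{proof}
If $w\notin\mK$, then $\mF=k(y,w)$ because $G$ is primitive. The Castelnuovo--Severi inequality gives $g\le(d-1)(\deg w-1)$. Now write $y_*\caO_C=\caO\oplus\bigoplus\caO(-n_i)$. Each summand $\caO(-n_i)$ provides a function outside $\mK$ of degree at most $dn_i$, so $n_i\ge g/d^2$. By duality, the chains of $\Lambda$ have lengths $n_i-1$.
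\end{proof}

\subsection{Systems and their growth}

\begin{df}
A \emph{system} $\caW$ is an increasing sequence of $k$-subspaces $W^j\subset M_j$, $j\ge1$, such that $\partial W^j+\delta W^j\subset W^{j+1}$, and such that the poles along $F$ of the elements of $W^j$ have order $O(g)$, uniformly in $j$. Its \emph{growth} is
\[
h(\caW)=\lim_{j\to\infty}|W^j|/j .
\]
\end{df}

Put $\sigma(W^j)=\sum_n\sigma_n(W^j\cap M_n)\subset\Pi$. The limit exists, and
\begin{equation}\label{eq:growth}
h(\caW)=\sup_j|\sigma(W^j)|\le2 .
\end{equation}
Indeed, filtering by the level gives $\dim W^j\le j\dim\sigma(W^j)+O(g)$. Conversely, by (\ref{eq:symbol}) there is a subspace $E\subset W^{2i}\cap M_i$ which $\sigma_i$ maps isomorphically onto $\sigma(W^i)$. The spaces $\partial^nE$ with $n\le j-2i$ are independent and lie in $W^j$, so $\dim W^j\ge(j-2i)\dim\sigma(W^i)$.

For a real number $x\ge0$, the Leibniz rule shows that
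\[
\caW(x)=\big(W^j[\lfloor xg\rfloor]\big)_j\qquad\text{and}\qquad
\caW(-x)=\big(W^j[-\lfloor xg\rfloor]\big)_j
\]
are systems. We have $\caW(-x)(x')\subset\caW$ and $\caW(x-x')\subset\caW(x)(-x')$ for $0\le x'\le x$.

We shall use repeatedly that, when concave or convex functions converge, their slopes converge at every point where the limit is differentiable.

\begin{lem}\label{lem:integer}
The function $x\mapsto h(\caW(x))$ is concave and non-decreasing on $(0,\infty)$. Its derivative is an integer wherever it exists.
\end{lem}
\begin{proof}
Only the last assertion needs a proof. Fix $i$ and $x_0>0$, and let $U=W^i[\lfloor x_0g\rfloor]$. By concavity, the number $r$ of chains $k[y]_{<\ell_a}w_a$ of $U$ is at most $\dim U/\lfloor x_0g\rfloor$, so it is bounded. For $x>x_0$ put $n=\lfloor xg\rfloor-\lfloor x_0g\rfloor$ and
\[
U_N(n)=\sum_{l\le N}\partial^l\big(U[n]\big),\qquad
\psi_i(x)=\lim_N|U_N(n)|/N .
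\]
The function $\psi_i$ is concave. The proof of (\ref{eq:growth}) gives
\[
|\sigma(W^i[\lfloor xg\rfloor])|\le\psi_i(x)\le h(\caW(x)),
\]
so $\psi_i(x)\to h(\caW(x))$ as $i\to\infty$. It suffices to find a supporting line of $\psi_i$ at $x$ with integer slope.

The space $U_N(n)$ is the image of the map
\[
\bigoplus_{a\le r,\ l\le N}k[y]_{<\ell_a+n}\longrightarrow\mF,\qquad
(q_{a,l})\longmapsto\sum q_{a,l}\,\partial^lw_a .
\]
Let $T_N\subset\mK[\partial]^r$ be the $\mK$-span of its kernel. This kernel is the space of sections of the $n$-th twist of a vector bundle on $\mP^1$ which does not depend on $n$. Splitting that bundle, we find
\[
\dim U_N(n)-\dim U_N(n-1)=(N+1)r-\dim_{\mK}T_N .
\]
We have $T_N+\partial T_N\subset T_{N+1}$. Let $\tau_N\le r$ be the dimension of the subspace of $\mK^r$ spanned by the leading coefficients of the elements of $T_N$. As in the proof of (\ref{eq:growth}),
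\[
(N-2N')\tau_{N'}\le\dim_{\mK}T_N\le(N+1)\tau_N .
\]
Thus $(\dim_{\mK}T_N)/N$ tends to the integer $\tau=\max_N\tau_N$, and $r-\tau$ is the required slope.
\end{proof}

\subsection{An equidistribution theorem}\label{sec:equi}

Fix a polynomial $Q=\sum_iq_i(y)\lambda^i\in k[y,\lambda]$, of bounded degree $m\ge1$ in $\lambda$ and of degree $o(g)$ in $y$. Write $R=R_1+R_2$, where $R_1$ is the part of $R$ supported at the points with $Q(y_p,v_p)=0$. Each $R_i$ contains, with a point, all the ramification points in its fibre. Let $\pr_i$ be the projection of $\Pi$ onto the summands over $R_i$, and put
\[
\varrho_i=\lim\frac{\deg R_i}{g},\qquad h_i(\caW)=\sup_j|\pr_i\sigma(W^j)| .
\]
Thus $\varrho_1+\varrho_2=2$.

\begin{lem}\label{lem:split}
The functions $x\mapsto h_i(\caW(x))$, $i=1,2$, are concave on $(0,\infty)$, and their sum is $h(\caW(x))$.
\end{lem}
\begin{proof}
Write $W^j_x=W^j[\lfloor xg\rfloor]$, and write $h(x)$, $h_i(x)$ for the functions in the statement. Put $j'=j-\lfloor j/2m\rfloor$. Let $\pi_2$ take the polar part along $R_2$, and let $\pi_{1,j}$ take the polar part along $R_1$ modulo level $j'$. These maps are $k[y]$-linear. Hence the functions
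\[
\tilde h_1(x)=2m\lim_j|\pi_{1,j}(W^j_x)|/j,\qquad
\tilde h_2(x)=\lim_j|\pi_2(W^j_x)|/j
\]
are concave, and therefore continuous, on $(0,\infty)$. The proof of (\ref{eq:growth}) gives $h_i\le\tilde h_i$, and clearly $h\le h_1+h_2$. It remains to show that $\tilde h_1+\tilde h_2\le h$.

Consider the operator $\caQ=\sum_iq_i(y)\delta^i\partial^{m-i}$. By (\ref{eq:symbol}), along $R_1$ it takes level $n\ge1$ to level at most $n+m-1$. Along $R_2$ it takes level $n$ to level $n+m$, and acts invertibly on the symbols. For any $x'>x$ it maps $W^j_x$ into $W^{j+m}_{x'}$.

If $w\in W^j_x$ has a pole along $R_2$, then $\caQ^jw$ has higher level along $R_2$ than along $R_1$. So the leading terms of the elements of $\pi_2(W^j_x)$ span a space which $Q(y,v)^j$ embeds in $\pr_2\sigma(W^{j+mj}_{x'})$. This gives $\tilde h_2(x)\le h_2(x')$ for all $x<x'$. By continuity, $\tilde h_2=h_2$.

Next fix $i$. Choose $E\subset W^{2i}_x\cap M_i$ mapping isomorphically onto $\sigma(W^i_x)$, and $E_2\subset E$ mapping isomorphically onto $\pr_2\sigma(W^i_x)$. For $j$ large, the kernel of $\pi_{1,j}$ on $W^j_{x'}$ contains the spaces
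\[
\partial^nE\quad(0\le n\le j'-2i),\qquad
\partial^{\,n-m\lfloor n/m\rfloor}\caQ^{\lfloor n/m\rfloor}E_2\quad(j'\le n\le j-2i),
\]
since the latter have level at most $i+n-\lfloor n/m\rfloor\le j'$ along $R_1$. These spaces are independent, as one sees from their symbols at the distinct levels $i+n$. Letting $j$ and then $i$ tend to infinity, we obtain
\[
\frac{\tilde h_1(x')}{2m}\le h(x')-\Big(1-\frac1{2m}\Big)h(x)-\frac{h_2(x)}{2m}.
\]
As $x'\to x$ this becomes $\tilde h_1(x)\le h(x)-h_2(x)$.
\end{proof}

\begin{thm}\label{thm:equi}
For every system $\caW$ and every $x>0$,
\[
h_i(\caW(x))=\frac{\varrho_i}{2}\,h(\caW(x))\qquad(i=1,2).
\]
\end{thm}
\begin{proof}
Put $\theta=\frac12(\varrho_2h_1-\varrho_1h_2)$. We must show that $\theta(\caW(x))=0$. If $\caU\subset\caU'$ are two systems, each of the form $\caW(x)$ for some $\caW$ and some $x>0$, then Lemma \ref{lem:split} gives
\begin{equation}\label{eq:lip}
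|\theta(\caU')-\theta(\caU)|\le h(\caU')-h(\caU).
\end{equation}
By continuity we may assume that $h(\caW(\cdot))$ is differentiable at $x$. Its derivative $r$ is a non-negative integer by Lemma \ref{lem:integer}. We argue by induction on $r$, for all systems at once.

\medskip
\noindent\emph{Case 1: $r=0$.} Then $h(\caW(\cdot))$ is constant on $[x,\infty)$, and by (\ref{eq:lip}) we may take $x$ as large as we like. The spaces $\mK W^j$ stabilize, at some bounded $j_0$, to a $\partial$-stable subspace $\mE\subset\mF_0$, of dimension $\rho$ over $\mK$. It corresponds to a subrepresentation of the non-trivial part of the permutation representation of $G$.

Let $b$ be a branch point. The elements $z_p^i$, with $y_p=b$ and $0\le i<e_p$, form a basis of $\mF\otimes k((y-b))$. They are eigenvectors of $(y-b)\partial$, with eigenvalues in $[0,1)$. The subspace $\mE\otimes k((y-b))$ has a basis of eigenvectors in their $k$-span. The number $\mu_b$ of those with non-zero eigenvalue is the codimension of the inertia invariants in the subrepresentation. By (G1) the non-trivial irreducible constituents are Galois conjugate, so they have the same dimension and equally many invariants. Hence
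\[
\mu_b=\frac{\rho}{d-1}\sum_{y_p=b}(e_p-1).
\]
The symbols of the elements of all the $\mE\cap M_n$ span a space of dimension at most $\mu_b$ over $b$. Therefore $h_i(\caW(x))\le\rho\varrho_i/(d-1)$, and it suffices to prove that $h(\caW(x))\ge2\rho/(d-1)$ for $x$ large.

Take a $\mK$-basis $w_1,\dots,w_\rho$ of $\mE$ in $W^{j_0}$, and put $I_n=\sum_{l\le n}\sum_ak[y]\,\partial^lw_a$. The derivation $\partial$ induces $k[y]$-linear surjections $I_n/I_{n-1}\to I_{n+1}/I_n$, so the dimensions of these quotients do not increase. For some $c$ the completion of $I_0$ at $b$ contains $(y-b)^c$ times each basic eigenvector. If the eigenvalue is not zero, the completion of $I_n$ then contains $(y-b)^{c-n}$ times that eigenvector. Letting $n\to\infty$ on a fixed curve, we see that every quotient has dimension at least $\mu=\sum_b\mu_b$.

The module $I_0$ has codimension $O(g)$ in $\mE\cap M_{j_0+1}$. Indeed, let $l_0=O(g)$ bound the orders of the poles of the $w_a$ along $F$. The elements of $\mE\cap M_{j_0+1}$ with poles of order at most $l_0+l$ along $F$ form a space of dimension at most $\rho l+O(g)$, which meets $I_0$ in dimension at least $\rho l$. It follows that $I_1/I_0$, and hence every $I_{n+1}/I_n$, is killed by one polynomial of degree $O(g)$. For $x$ large, $I_{n+1}/I_n$ is therefore spanned by elements of $W^{j_0+n+1}[\lfloor xg\rfloor]$. Thus $\dim W^{j_0+n}[\lfloor xg\rfloor]\ge n\mu$, as required.

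\medskip
\noindent\emph{Case 2: $r>0$.} Put $\caU=\caW(x)$ and $\varphi(a)=h(\caU(-a))$. The function $\varphi$ is convex and non-increasing on $[0,\infty)$. Since $\varphi(a)\ge h(\caW(x-a))$ for $a<x$, its slopes are at least $-r$. If $\varphi$ is differentiable at $a>0$, then (\ref{eq:chains}) gives
\begin{equation}\label{eq:affine}
h\big(\caU(-a)(b)\big)=\varphi(a)-b\,\varphi'(a)\qquad(0<b\le a).
\end{equation}
Let $[0,a_1]$ be the set where $\varphi(a)=\varphi(0)-ra$. It is bounded because $r>0$. Let $a'>a_1$ be a point of differentiability. Then $-\varphi'(a')<r$, so by induction
\begin{equation}\label{eq:left}
\theta\big(\caU(-a')(b)\big)=0\qquad(0<b<a').
\end{equation}
If $a_1=0$, then (\ref{eq:lip}) and (\ref{eq:left}) give $|\theta(\caU)|\le ra'$, and we let $a'\to0$.

Otherwise take $0<a<a_1$ and put $\caV=\caU(-a)$. By (\ref{eq:affine}), the function $h(\caV(b))$ has slope $r$ on a maximal interval $(0,b^*]$ with $b^*\ge a$. This interval is bounded because $h\le2$. Beyond $b^*$ the slope is smaller, so $\theta(\caV(b^*))=0$ by induction and continuity. On $(0,b^*]$ the two concave functions $h_i(\caV(b))$ have an affine sum. Hence both are affine, and so is $\theta(\caV(b))$.

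We now bound this affine function at the other end. Applying (\ref{eq:lip}) and (\ref{eq:left}) to $\caU(-a')(b)\subset\caV(b)$, we get
\[
\lim_{b\to0}|\theta(\caV(b))|\le\varphi(a)-\varphi(a')\le r(a'-a).
\]
Therefore $|\theta(\caV(a))|\le r(a'-a)$. Finally, $\caV(a)\subset\caU$, and these two systems have the same growth by (\ref{eq:affine}). So $|\theta(\caU)|\le r(a'-a)$, and we let $a$ and $a'$ tend to $a_1$.
\end{proof}

\subsection{A Clifford inequality inside the ramification divisor}

In the next lemma the base of the covering need not be rational.

\begin{lem}\label{lem:clifford}
Let $\pi\colon C\to\Gamma$ be a primitive covering of degree $d$, where $C$ has genus $g\to\infty$ and $\Gamma$ has genus $o(g)$. Let $D$ be an effective subdivisor of its ramification divisor $R$, with $\deg D\le g+o(g)$. Then
\[
h^0(D)\le\frac{d+1}{4d}\deg D+o(g).
\]
\end{lem}
\begin{proof}
By \cite{HLX}, non-zero $k(\Gamma)$-subspaces $U,U'$ of $k(C)$ satisfy $\dim UU'\ge\dim U+\dim U'-\dim H$, where $H$ is the field stabilizing $UU'$. Since $\pi$ is primitive,
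\begin{equation}\label{eq:kneser}
\dim UU'\ge\min(d,\ \dim U+\dim U'-1).
\end{equation}
Fix a fibre $F=\pi^*c$. For a divisor $Z$, let $U_l(Z)$ be the $k(\Gamma)$-span of $L(Z-lF)$, and let $\ell_i(Z)$ be the largest $l$ with $\dim U_l(Z)\ge i$. Then
\begin{equation}\label{eq:minima}
h^0(Z)=\sum_{i=1}^d\max(\ell_i(Z),0)+o(g).
\end{equation}
For the upper bound, $L(Z-lF)/L(Z-(l+1)F)$ has dimension at most $\dim U_l(Z)$. For the lower bound, choose independent elements $w_i\in L(Z-\ell_iF)$ and multiply them by the spaces $L(\ell_ic)$ of $\Gamma$.

Write $\ell_i=\ell_i(D)$ and $n=\dim U_1(D)$. The elements of $U_1(D)$ have trace zero, because $D\le R$. So $1\notin U_1(D)$, and $\ell_{n+1}=0$. By (\ref{eq:kneser}), $\ell_{i+j-1}(2D)\ge\ell_i+\ell_j$ whenever $i+j-1\le d$. If $2n\le d$, we can sum this over the pairs $(i,i)$ and $(i,i+1)$ with $i\le n$. The right-hand sides add up to $4\sum_{i\le n}\ell_i-\ell_1$. As $\ell_1\le\deg D/d$, (\ref{eq:minima}) gives
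\begin{equation}\label{eq:BM}
4h^0(D)\le h^0(2D)+\frac{\deg D}{d}+o(g).
\end{equation}
By Clifford's theorem and Riemann--Roch, $h^0(2D)\le\deg D+o(g)$. This settles the case $2n\le d$.

Suppose that $2n>d$, and put $D'=R-D$ and $n'=\dim U_1(D')$. The product $U_1(D)U_1(D')$ has trace zero, so $n+n'\le d$ by (\ref{eq:kneser}). Hence $2n'\le d$, and (\ref{eq:BM}) holds for $D'$. We have
\[
h^0(D')=h^0(D)+g-\deg D+o(g),\qquad h^0(2D')\le3g-2\deg D+o(g).
\]
Substituting, we obtain
\[
4h^0(D)\le\Big(1+\frac1d\Big)\deg D-\Big(1-\frac2d\Big)(g-\deg D)+o(g).\qedhere
\]
\end{proof}

\section{Bounding $u_f$: proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The system of the holomorphic forms}

Let $P^j$ be the $k$-span of the functions $\partial^a\delta^bw$ with $w\in\Lambda$ and $a+b<j$. These spaces form a system $\caP$. Let $x=1/2d^2$, and let $\caW$ be the system generated in the same way by $\Lambda[-\lfloor xg\rfloor]$. By Lemma \ref{lem:CS} and the Leibniz rule, $\caP=\caW(x)$. Thus Theorem \ref{thm:equi} applies to $\caP$.

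\begin{pro}\label{pro:growth}
We have $h(\caP)\le2-\upsilon$.
\end{pro}
\begin{proof}
For $w\in\bigcup M_n$, put $\gamma_s(w)=\sum_{p\in R}\Res_p(A_{s,p}\,w\,dy)$. This depends only on the polar part of $w$ along $R$. Suppose that $w$ vanishes to order at least $2$ along $F$. Then the forms $a_sw\,dy$ and $b_sw\,dy$ are regular outside $R$, so the residue theorem gives
\begin{equation}\label{eq:res}
\gamma_s(\partial w)=0,\qquad\gamma_s(\delta w)=\frac{d}{dt}\gamma_s(w).
\end{equation}
As $\gamma_s$ vanishes on $\Lambda$, it vanishes on every $P^j$.

Fix $j\ge2$, and let $\tilde P^j\subset P^j$ be defined with $\Lambda[-j]$ in place of $\Lambda$. It has bounded codimension in $P^j$, and it embeds in $\Pi_j$. Since $y^i\tilde P^j\subset P^j$ for $i\le j$, it is annihilated by the functionals
\[
\gamma_{s,i}(w)=\gamma_s(y^iw)\qquad(1\le s\le u_f,\quad0\le i\le j-2).
\]
We bound their rank on $\Pi_j$ from below.

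For every $c\in\Pi$ there is a form of the second kind $w\,dy$, regular outside $R$, such that $w$ has polar part $\partial c$. Its trace is a holomorphic form on $\mP^1$, so $w\in M_2$. Moreover $\gamma_s(w)=-\langle\sigma_1(a_s),c\rangle$, and the $\sigma_1(a_s)$ are independent. It follows that the $\gamma_s$ have rank at least $u_f-jd$ on the space $E$ of those $w\in M_2$ which vanish to order at least $j+2$ along $F$. For $w\in E$ and $n\le j-2$, (\ref{eq:res}) gives
\[
\gamma_{s,i}(\partial^nw)=0\quad(i<n),\qquad
\gamma_{s,n}(\partial^nw)=(-1)^nn!\,\gamma_s(w).
\]
So the $\gamma_{s,i}$ have rank at least $(j-1)(u_f-jd)$. Hence $|P^j|\le2j-(j-1)\upsilon$.
\end{proof}

\subsection{A differential equation for the branch points}

From now on we assume $\upsilon>0$. By Serre duality, $c\in\Pi$ is the polar part of a function in $L(R)$ if and only if it is orthogonal to $\sigma_1(\Lambda)$. By (\ref{eq:symbol}), $\sigma(P^{2N+1})$ contains $v^i\sigma_1(\Lambda)$ for $i\le2N$. Since $v$ is self-adjoint, Proposition \ref{pro:growth} and (\ref{eq:growth}) show that the space
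\[
\Sigma=\{c\in\Pi:\ v^ic=\sigma_1(w_i)\text{ for some }w_i\in L(R-F),\ 0\le i\le2N\}
\]
satisfies $|\Sigma|\ge\upsilon$ for each fixed $N$. Here the vanishing along $F$ imposes only boundedly many conditions. By a diagonal argument we can let $N$ tend to infinity so slowly that still $|\Sigma|\ge\upsilon$. The functions $w_i$ are determined by $c$.

\begin{lem}\label{lem:equation}
There is an irreducible polynomial $Q$ as in Section \ref{sec:equi}, with $m<d$, for which $\varrho_1>0$.
\end{lem}
\begin{proof}
Take a general $c\in\Sigma$. The points where $c$ is not zero support a part of $R$ of degree at least $\dim\Sigma$. Consider the Hankel matrix $H=(w_{i+j})_{0\le i,j\le N}$. Its polar part at $p$ is the matrix $(c_pv_p^{i+j})$, which has rank at most one. So every minor of $H$ lies in $L(R-F)$, and has trace zero.

We claim that $H$ has rank less than $d$. Otherwise let $H'$ be an invertible $d\times d$ submatrix, and let $H'_1,\dots,H'_d$ be its conjugates over $\mK$. Expanding in minors, we get
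\[
\sum_{i=1}^d\det(1+TH'_i)=d
\]
for every matrix $T$ over the algebraic closure of $\mK$. Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis, and define $T$ by $T\epsilon_i=-(H'_i)^{-1}\epsilon_i$. Then each determinant vanishes, a contradiction.

Let $n$ be minimal such that the columns $0,\dots,n$ of $H$ are dependent. Thus $1\le n<d$, and there is a monic polynomial $q(\lambda)=\sum q_i\lambda^i\in\mF[\lambda]$ of degree $n$ with
\begin{equation}\label{eq:rec}
\sum_iq_iw_{i+j}=0\qquad(0\le j\le N).
\end{equation}
The rows $(w_j,\dots,w_{j+n-1})$, $0\le j\le N$, span $\mF^n$. Each is obtained from the previous one by the companion matrix $\Theta$ of $q$, so the first $n$ of them are independent. Put $H_l=(w_{l+i+j})_{0\le i,j<n}$ and take $l=N-n$. Then $H_0$ is invertible and $H_l=H_0\Theta^l$. If $\lambda_1,\dots,\lambda_n$ are the roots of $q$, we have
\[
\det(\lambda H_0-H_l)=\det H_0\cdot\prod_i(\lambda-\lambda_i^l).
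\]
The polar parts of $\lambda H_0-H_l$ again have rank at most one, so the coefficients of the left-hand side lie in $L(R)$. Hence the common polar divisor of the coefficients of $\prod(\lambda-\lambda_i^l)$ has degree at most $\deg R$. By Gauss's lemma, applied at each place, this divisor is $l$ times the corresponding divisor for $q$.

The $q_i$ therefore have degree $o(g)$, and they lie in $\mK$ by Lemma \ref{lem:CS}. Clearing denominators and taking polar parts in (\ref{eq:rec}), we obtain a polynomial in $k[y,\lambda]$ which vanishes at $(y_p,v_p)$ whenever $c_p\ne0$. Its factors which do not involve $\lambda$ account for $o(g)$ points. One of the remaining factors, of which there are fewer than $d$, has $\varrho_1>0$.
\end{proof}

\subsection{Proof of inequality (\ref{eq:main})}

Take $Q$ as in Lemma \ref{lem:equation}. There are three cases.

\medskip
\noindent\emph{Case 1: $\varrho_2>0$.} Choose $i$ with $0<\varrho_i\le1$. By Riemann--Roch,
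\[
\dim\pr_i\sigma_1(\Lambda)=g-h^0(K_C-R_i)=\deg R_i-h^0(R_i)+1 .
\]
Lemma \ref{lem:clifford}, Theorem \ref{thm:equi} and Proposition \ref{pro:growth} now give
\[
\varrho_i\Big(1-\frac{d+1}{4d}\Big)\le h_i(\caP)=\frac{\varrho_i}{2}\,h(\caP)\le\varrho_i\Big(1-\frac{\upsilon}{2}\Big).
\]
Hence $\upsilon\le\frac{d+1}{2d}$.

\medskip
\noindent\emph{Case 2: $\varrho_2=0$ and $m\ge2$.} Let $\Gamma\to\mP^1$ be the Galois covering given by the splitting field of $Q$ over $\mK$. Its degree $e$ is bounded, and it has $o(g)$ branch points. So $\Gamma$ has genus $o(g)$, and the roots $\lambda_1,\dots,\lambda_m$ of $Q$ have degree $o(g)$. In particular $\mF\not\subset k(\Gamma)$. Since $G$ is primitive, $\mF$ and $k(\Gamma)$ are linearly disjoint over $\mK$.

Let $\tilde C$ be the curve defined by their compositum. It has genus $\tilde g=eg+o(g)$. The monodromy group of $\tilde C\to\Gamma$ is a transitive normal subgroup of $G$, so it is primitive by (G2).

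From the pull-back of $R_1$ to $\tilde C$, remove the $o(g)$ points lying over the branch points of $\Gamma$, or over the zeros of the discriminant or of the leading coefficient of $Q$. What remains is a subdivisor of the ramification divisor of $\tilde C\to\Gamma$. It is a sum $D_1+\dots+D_m$, where $D_i$ is the part on which $\lambda_i$ takes the value $v_p$. The Galois group permutes the $D_i$ transitively, so $\deg D_i=2\tilde g/m+o(g)\le\tilde g+o(g)$.

Write $\prod_{j\ne i}(\lambda-\lambda_j)=\sum_l\beta_{il}\lambda^l$. Let $\Phi$ be the $k$-span of a $\mK$-basis of $k(\Gamma)$ consisting of functions of degree $o(g)$. For $c\in\Sigma$ and $\phi\in\Phi$, consider the functions
\[
\phi\sum_l\beta_{il}\,w_l\qquad(1\le i\le m).
\]
Since $\sigma_1(w_l)=v^lc$, the sum $\sum_l\beta_{il}w_l$ is regular along $D_j$ for $j\ne i$. So the $i$-th function lies in $L(D_i+Z)$, for a fixed effective divisor $Z$ of degree $o(g)$. The resulting map $\Sigma\otimes_k\Phi\to\bigoplus_iL(D_i+Z)$ is injective, because $(\beta_{il})$ is invertible, $w_0$ determines $c$, and the two fields are linearly disjoint. By Lemma \ref{lem:clifford},
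\[
e\dim\Sigma\le\sum_ih^0(D_i)+o(g)\le\frac{d+1}{4d}\cdot2eg+o(g).
\]
Again $\upsilon\le\frac{d+1}{2d}$.

\medskip
\noindent\emph{Case 3: $\varrho_2=0$ and $m=1$.} Write $Q=q_1\lambda+q_0$. By (\ref{eq:ba}), the function $q_1b_s+q_0a_s$ is regular along $R_1$, so it has degree $o(g)$. It lies in $\mK$ by Lemma \ref{lem:CS} and it has trace zero, so it vanishes. The closed forms (\ref{eq:forms}) therefore satisfy $\omega_s\wedge\omega_{s'}=0$ for all $s,s'$, and their restrictions to a fibre are independent.

By the tubular Castelnuovo--de Franchis theorem \cite[Theorem 1.5]{GST}, after shrinking $\Delta$ such forms are pulled back from a fixed compact curve. This curve has genus at least $u_f$. The fibres cover it with degree at least $2$, because $f$ is not isotrivial. The Riemann--Hurwitz formula gives $u_f\le\frac{g+1}{2}$, so $\upsilon\le\frac12$.

\medskip
This completes the proof of Theorem \ref{thm:main}.\qed

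\section{Examples}\label{sec:examples}

We use the following standard facts (see \cite{CD}). Consider a unitary local system of rank one on $\mP^1$ with $N$ singular points, whose local exponents $\mu_1,\dots,\mu_N$ are not integers. Its first cohomology has dimension $N-2$, and one of its two Hodge numbers is $\sum\{\mu_i\}-1$. If this number is zero, then either this cohomology or its conjugate consists of holomorphic forms. In a family of abelian coverings it then contributes $N-2$ to the unitary rank of a semistable model. For $N=4$ the monodromy in the cross-ratio is irreducible.

\begin{ex}[Proof of Theorem \ref{thm:ex}]\label{ex:sharp}
Let $d=2s+1$ and let $n$ be a large prime. Let $f$ be a semistable model, after base change, of the family
\[
C_t\colon\quad y^n=(x^2-1)^s(x-t).
\]
These are cyclic coverings of the line with four branch points, of the type studied in \cite{CD}. The value $s=1$ gives the standard case of that paper. The genus is $g=n-1$. The family is not isotrivial, since the cross-ratio varies and a curve of genus at least $2$ has finitely many automorphisms.

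For $\alpha=j/n$ with $0<j<n$, the exponents are $(s\alpha,s\alpha,\alpha,-d\alpha)$. The Hodge number above is $\lfloor d\alpha\rfloor-2\lfloor s\alpha\rfloor$. It vanishes exactly when
\[
\frac is<\alpha<\frac{2i+1}{d}\qquad\text{for some }0\le i<s .
\]
These intervals have lengths $(s-i)/sd$, which add up to $(s+1)/2d$. Hence
\[
u_f\ge2\Big(\frac{s+1}{2d}\,n-s\Big)\ge\frac{d+1}{2d}\,g-d .
\]
The largest subsystem of $H^1(C_t,\mathbb Q)$ with finite monodromy is a vector space over $\mathbb Q(e^{2\pi i/n})$. By irreducibility it is zero or everything, and the second possibility would make the family isotrivial. So $q_f=0$.

For general $t$, the polynomial $P=(x^2-1)^s(x-t)$ has two non-zero critical values, each with a single simple critical point. Suppose that $P=P_1\circ P_2$ with both degrees at least $2$. Then $0$ is the only critical value of $P_1$, so $P$ is a proper power. This is impossible, because $t$ is a simple root. Thus the monodromy group of $P$ is primitive and contains a transposition, so it is $S_d$. It remains $S_d$ after the cyclic base change $y\mapsto y^n$, whose degree is odd. By the Castelnuovo--Severi inequality, $C_t$ has gonality $d$ for $n$ large.
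\end{ex}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{thm:main} and \ref{thm:ex}, it suffices to know that a curve of bounded Clifford index $c$ and large genus has gonality $c+2$. This holds for hyperelliptic and bielliptic curves. On any other curve, $c$ is computed by a $g^r_e$ with $e\le2c+4$ \cite[Theorem C]{CM}. For large genus this series is not birational. Projecting from $r-1$ points of its image then gives a pencil of degree at most $e-2(r-1)=c+2$.
\end{proof}

\begin{ex}\label{ex:imprimitive}
Inequality (\ref{eq:main}) can fail for imprimitive pencils. Let $d=2s\ge4$, let $n$ be a large prime, and consider the curves
\[
y^n=(x^2+t)^s-1,
\]
of genus $(2s-1)(n-1)/2$. They are double coverings, with moving branch points, of the fixed curve $y^n=w^s-1$, which has genus $(s-1)(n-1)/2$. On the $w$-line, the anti-invariant eigenspaces have $s$ exponents equal to $\alpha=j/n$, together with $\frac12$ and $\frac12-s\alpha$. Each $\alpha<1/2s$ contributes $s$ to the unitary rank. Hence $u_f\ge sn/2-O(1)$, and
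\[
\liminf_{n\to\infty}\frac{u_f}{g}\ge\frac12+\frac1{2(d-1)}>\frac12+\frac1{2d}.
\]
\end{ex}

\end{document}
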